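\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Bgp}{\bbZ^{\N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\NCF}{\textup{\textsf{NCF}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Products of Menger-bounded groups]{Products of Menger-bounded groups and near coherence of filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

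\begin{document}

\begin{abstract}
We prove that Menger-boundedness ($o$-boundedness) of abelian topological groups is preserved by finite products if, and only if, the principle \NCF{} of near coherence of filters holds. The equivalence also holds for subgroups of the Baer--Specker group $\Bgp$, and for a class containing all balanced groups and all subgroups of products of locally compact groups. Under \NCF{}, the Menger-bounded groups in this class are Scheepers-bounded. For these groups, this gives the exact strength of Tkachenko's product problem, and answers questions of Machura, Shelah, and Tsaban and of Banakh, Repov\v{s}, and Zdomskyy. For subgroups of $\Bgp$, preservation by squares is strictly weaker than \NCF{}. Finally, we answer a question of Rosendal by proving, in ZFC, that Menger-bounded Polish groups are locally compact.
\end{abstract}

\maketitle

\section{Introduction}

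Let $G$ be a topological group. By a \emph{neighborhood} we always mean a neighborhood of the unit. We study the following two properties, introduced by Okunev and by Ko\v{c}inac.

\begin{defn}
The group $G$ is:
\begin{enumerate}
\item \emph{Menger-bounded}, or \emph{$o$-bounded}, if for all neighborhoods $U_0,U_1,\dots$ there are finite sets $F_0,F_1,\ldots\sbst G$ such that every element of $G$ lies in some $F_nU_n$.
\item \emph{Scheepers-bounded} if, moreover, these sets can be chosen so that every finite subset of $G$ is contained in some $F_nU_n$.
\end{enumerate}
\end{defn}

In (1), we may require that every element lies in $F_nU_n$ for infinitely many $n$: split $\N$ into infinitely many infinite sets, and apply the definition to each. By a theorem of Babinkostova, Ko\v{c}inac, and Scheepers \cite{BKS}, a group is Scheepers-bounded exactly when all of its finite powers are Menger-bounded.

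Tkachenko \cite{Tka} asked whether the product of two Menger-bounded groups must be Menger-bounded. The known counterexamples depend on additional axioms. Machura, Shelah, and Tsaban \cite{MST} constructed, from a weak form of the Continuum Hypothesis, a Menger-bounded subgroup of $\Bgp$ with a square that is not Menger-bounded. Mildenberger \cite{Mil} obtained such a group from $\fd\le\fr$. In the other direction, Banakh and Zdomskyy \cite{BZ} showed that, consistently, a group is Scheepers-bounded as soon as its \emph{square} is Menger-bounded. It is asked in \cite{MST} whether, consistently, Menger-boundedness of the group itself suffices.

One axiom has long been associated with these questions. All our ultrafilters are nonprincipal ultrafilters on $\N=\{0,1,\dots\}$. For a finite-to-one map $\pi\colon\N\to\N$ and an ultrafilter $\cU$, put $\pi(\cU)=\{Z:\pi\inv[Z]\in\cU\}$. Ultrafilters $\cU$ and $\cV$ are \emph{nearly coherent} if $\pi(\cU)=\pi(\cV)$ for some such $\pi$. Blass's principle \NCF{} \cite{Blass} asserts that any two ultrafilters are nearly coherent. It is consistent \cite{BS}, and it is a strictly weaker consequence of $\fu<\fg$ \cite{MS}.

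Banakh, Nickolas, and Sanchis \cite{BNS} proved that \NCF{} is equivalent to the preservation of Menger-boundedness by products of two \emph{subrings} of $\bbR^\N$. He, Tsaban, and Zhang \cite{HTZ} proved that it is equivalent to the preservation of \emph{Scheepers}-boundedness by products of two subgroups of $\Bgp$. Thus, \NCF{} is necessary for a positive answer to Tkachenko's question. These works leave open whether it is sufficient, even for subgroups of $\Bgp$. Banakh, Repov\v{s}, and Zdomskyy singled out the following case.

\begin{prob}[{\cite[Section 1]{BRZ}}]\label{prob}
Assume \NCF{}, or even $\fu<\fg$. Is the square of every Menger-bounded group Menger-bounded?
\end{prob}

We solve these problems for all abelian groups, and more generally for the following class.

\begin{defn}
A topological group is \emph{nearly balanced} if for each neighborhood $U$ there is a neighborhood $V$ such that every right translate $Vg$ is covered by finitely many left translates of $U$.
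\end{defn}

Abelian groups, balanced (SIN) groups, and locally compact groups are nearly balanced, and the class is closed under subgroups and arbitrary products.

Our main result, Theorem \ref{main}, is that \NCF{} is \emph{equivalent} to the preservation of Menger-boundedness by products of nearly balanced groups, of abelian groups, or of subgroups of $\Bgp$. It also shows that, under \NCF{}, every nearly balanced Menger-bounded group is Scheepers-bounded. No metrizability is assumed.

We add two complements. First, $\fu<\fs$ also implies that Menger-bounded subgroups of $\Bgp$ are Scheepers-bounded. It follows that, for these groups, the problems about squares and about products are not equivalent (Corollary \ref{sqprod}). Second, we prove in ZFC that an arbitrary Polish group is Menger-bounded only if it is locally compact (Theorem \ref{polish}). This solves a problem of Rosendal \cite[Problem 3.3]{Ros}; the case of Weil complete groups was known \cite[Proposition 3.4]{Ros}.

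Our method does not settle the following case. By Theorem \ref{polish}, a counterexample cannot be Polish.

\begin{prob}
Does \NCF{} imply that Menger-bounded groups which are not nearly balanced are Scheepers-bounded?
\end{prob}

\section{Translating the question into combinatorics}

We write $f\le^* g$ if $f(n)\le g(n)$ for all but finitely many $n$, and similarly for $<^*$. The cardinal $\fd$ is the least size of a $\le^*$-cofinal subset of $\N^\N$, and $\fu$ is the least size of a base for an ultrafilter. The cardinal $\fs$ is the least size of a family of sets such that every infinite subset of $\N$ is split by one of them into two infinite pieces. We have $\fs\le\fd$; see \cite{HBK}. An ultrafilter $\cU$ is a \emph{P-point} if for any countably many members of $\cU$, some member of $\cU$ is almost contained in all of them. We use three standard facts.

\begin{fact}\label{facts}
\mbox{}
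\begin{enumerate}
\item If two ultrafilters are nearly coherent, then this is witnessed by a nondecreasing surjection $\pi\colon\N\to\N$ \textup{(}see \cite[p.~729]{BM}\textup{)}.
\item \NCF{} implies $\fu<\fd$ \cite{Blass}.
\item An ultrafilter with a base of size less than $\fd$ is a P-point \cite{Ket}.
\end{enumerate}
\end{fact}

\begin{defn}
A function $y\in\N^\N$ is \emph{slow} if it is nondecreasing and unbounded, and $y(n)\le n$ for all $n$. A set $Y$ of slow functions is \emph{wide} if for each slow $s$ there is a finite nonempty $E\sbst Y$ such that $\min E<^* s$, where the minimum is taken pointwise.
\end{defn}

Wide sets are the counterpart, for inverse functions, of finitely dominating families. We attach slow functions to the elements of a group, so that complicated elements receive very slow functions.

\begin{defn}
Let $U_0,U_1,\dots$ be neighborhoods in $G$. A \emph{gauge} for this sequence is a family of slow functions $y_g$, $g\in G$, with the following property. For each $m$ there is $l$ such that, for all $n$, the set $\{g: y_g(n)\ge l\}$ is covered by finitely many left translates of $U_m$.
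\end{defn}

\begin{lem}\label{select}
If $U_0,U_1,\dots$ has a gauge such that $\{y_g:g\in G\}$ is not wide, then there are finite sets $F_m\sbst G$ such that every finite subset of $G$ is contained in some $F_mU_m$.
\end{lem}

\begin{proof}
Let $l_m$ be the number provided for $m$ by the definition. We may assume that $l_0<l_1<\cdots$. Let $s$ witness that the gauge is not wide, and put $N_m=\max\{n:s(n)<l_{m+1}\}$. Choose a finite $F_m$ with $\{g:y_g(N_m)\ge l_m\}\sbst F_mU_m$.

Given a finite $E\sbst G$, there is $n$ such that $s(n)\ge l_0$ and $y_g(n)\ge s(n)$ for all $g\in E$. Take $m$ with $l_m\le s(n)<l_{m+1}$. Then $y_g(N_m)\ge y_g(n)\ge l_m$ for all $g\in E$.
\end{proof}

The next lemma is the only place where near balance is used.

\begin{lem}\label{gauge}
Let $G$ be nearly balanced and Menger-bounded. Every sequence of neighborhoods has a gauge such that, for all $g,h\in G$:
\begin{enumerate}
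\item[(a)] $y_g(n)=n$ for infinitely many $n$;
\item[(b)] $y_{g\inv}\ge y_g-1$ and $y_{gh}\ge\min\{y_g,y_h\}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_0,U_1,\dots$ be given, and put $V_0=G$. Given $V_m$, take a neighborhood $W$ with $W^2\sbst V_m$. Choose a symmetric neighborhood $V_{m+1}\sbst W\cap U_m$ whose right translates are each covered by finitely many left translates of $W$. Then each set $V_{m+1}gV_{m+1}$ is covered by finitely many left translates of $V_m$.

Take finite sets $F_n$ such that each $g\in G$ lies in $F_nV_n$ for infinitely many $n$. Enlarging them recursively, we may assume that they are symmetric, contain the unit, increase with $n$, and satisfy
\begin{equation}\label{mult}
F_nV_{m+1}F_nV_{m+1}\sbst F_{n+1}V_m\qquad(m\le n).
\end{equation}
Define
$$y_g(n)=\max\{m\le n: g\in F_{2n-m}V_m\}.$$
For $m\le n$, we have $y_g(n)\ge m$ if, and only if, $g\in F_{2n-m}V_m$. Thus $y_g$ is nondecreasing. It satisfies (a), and so it is slow. As $\{g:y_g(n)\ge m+1\}\sbst F_{2n}U_m$, we have a gauge.

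For (b), suppose that $y_g(n),y_h(n)\ge m+1$, and let $l=2n-m-1$. Then $l\ge m$ and $g,h\in F_lV_{m+1}$. Both $gh$ and $g\inv$ belong to $F_lV_{m+1}F_lV_{m+1}$, which is contained in $F_{2n-m}V_m$ by \eqref{mult}.
\end{proof}

We now relate wide sets to ultrafilters. A \emph{partition} is a partition of $\N$ into finite intervals. A slow function $y$ \emph{clears} an interval $[a,b)$ if $y(b)<a$. In this case it clears all subintervals of $[a,b)$. For a partition $P$, let $J(y,P)$ be the union of the intervals of $P$ that are cleared by $y$. For an infinite $B\sbst\N$, define a slow function $s_B$ by
$$s_B(n)=\max\bigl(\{0\}\cup(B\cap[0,n])\bigr).$$

\begin{defn}
Let $\cU$ be an ultrafilter. A set $Y$ of slow functions is \emph{$\cU$-narrow} if there is a partition $P$ such that $J(y,P)\notin\cU$ for all $y\in Y$.
\end{defn}

The following lemma is a version of familiar arguments on near coherence; compare \cite{Blass}, \cite[Section 3]{BRZ}, and \cite[Section 5]{KSZ}.

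\begin{lem}\label{narrow}
Let $\cU$ be an ultrafilter with a base $\cB$, and let $Y$ be a set of slow functions.
\begin{enumerate}
\item If $Y$ is $\cU$-narrow, then it is not wide.
\item If $Y$ is not wide, then each of the following conditions implies that $Y$ is $\cU$-narrow:
\begin{enumerate}
\item[(a)] \NCF{} holds;
\item[(b)] for each $B\in\cB$ there is a finite $E\sbst Y$ with $\min E<^*s_B$.
\end{enumerate}
\item If $|\cB|<\fd$, then a union of fewer than $\fd$ many $\cU$-narrow sets is $\cU$-narrow.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the intervals $[a_j,a_{j+1})$, $j\in\N$, form a witnessing partition. Put $s(0)=0$, and $s(n)=a_j$ for $a_j<n\le a_{j+1}$. If $E\sbst Y$ is finite, then infinitely many of these intervals are cleared by no member of $E$. For each of them, $\min E(a_{j+1})\ge a_j=s(a_{j+1})$.

(2) Let $s$ witness that $Y$ is not wide. There is an ultrafilter $\cV$ containing all sets $\{n:y(n)\ge s(n)\}$, $y\in Y$. In case (a), let $\pi$ be a nondecreasing surjection with $\pi(\cU)=\pi(\cV)$. In case (b), let $\pi$ be the identity.

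Choose $0<c_0<c_1<\cdots$, each the least point of a fiber of $\pi$, with $s(c_{j+1})\ge c_j$. For each $n$, at most one $j$ satisfies $s(n)<c_j\le n$. Hence, for one of the two parities, the set of $n$ having such a $j$ of that parity is not in $\cV$. Let $P$ be the partition whose intervals begin at $0$ and at the points $c_j$ with $j$ of that parity. For $\cV$-almost all $n$, the interval $[s(n),n]$ is contained in an interval $[a,b)$ of $P$. If also $y(n)\ge s(n)$, then $y(b)\ge a$. Therefore $J(y,P)\notin\cV$ for all $y\in Y$.

In case (a), $J(y,P)$ is a union of fibers of $\pi$, so it is not in $\cU$ either. In case (b), let $B\in\cB$. For $\cV$-almost all $n$ we have $s(n)<s_B(n)$, so $B$ meets $[s(n),n]$. Thus the union of the intervals of $P$ that meet $B$ belongs to $\cV$. It follows that $J(y,P)$ contains no member of $\cB$.

(3) Let $P_i$ witness that $Y_i$ is $\cU$-narrow, for $i<\kappa<\fd$. For $i<\kappa$ and $B\in\cB$, let $\varphi_{i,B}(m)$ be the least $b$ such that $[m,b)$ contains an interval of $P_i$ that meets $B$. There are fewer than $\fd$ of these nondecreasing functions. Choose an increasing $\psi$, with $\psi(n)>n$ for all $n$, such that each of them, say $\varphi$, satisfies $\varphi(\varphi(n))<\psi(n)$ for some $n$. Put $a_0=0$ and $a_{j+1}=\psi(a_j)$, and let $P$ consist of the intervals $[a_j,a_{j+1})$.

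Suppose that $\varphi(\varphi(n))<\psi(n)$ and $a_j\le n<a_{j+1}$. Either $\varphi(a_j)\le a_{j+1}$, or
$$\varphi(a_{j+1})\le\varphi(\varphi(a_j))\le\varphi(\varphi(n))<\psi(n)\le a_{j+2}.$$
Consequently, the union $C_i$ of those intervals of $P_i$ that are contained in intervals of $P$ meets every $B\in\cB$. So $C_i\in\cU$. For $y\in Y_i$ we have $J(y,P)\cap C_i\sbst J(y,P_i)$, and hence $J(y,P)\notin\cU$.
\end{proof}

By Fact \ref{facts}(2), we obtain the following.

\begin{cor}[\NCF]\label{add}
If a union of fewer than $\fd$ sets of slow functions is wide, then one of these sets is wide.\qed
\end{cor}

\section{The case of the Baer--Specker group}

For subgroups of $\Bgp$ there is a short argument, which shows the idea of the main theorem and also applies in some models where \NCF{} fails. The proof of Theorem \ref{main} uses only the notation of this section.

\begin{thm}\label{mini}
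Assume \NCF{} or $\fu<\fs$. Then every Menger-bounded subgroup of $\Bgp$ is Scheepers-bounded.
\end{thm}

Here is the idea. If the group is not Scheepers-bounded, then it has finitely many elements such that, at each place, one of them is large. We would like their sum to be large everywhere. The obstacle is cancellation, and the examples of \cite{MST} are built on it. To prevent cancellation, we look only at the places in a sparse set $A$, and only at elements whose orders of magnitude have convergent residues along $A$. Multiplying such elements by suitable powers of $2$ separates their magnitudes at almost all places in $A$. Since $\fu<\fd$, a small number of sets $A$ accounts for the whole group, and Lemma \ref{narrow} puts the pieces together.

For $g\in\Bgp$, let $\|g\|_n=\max\{|g(i)|:i<n\}$, with $\|g\|_0=0$. Let $G\le\Bgp$, and suppose that $f\in\N^\N$ is nondecreasing and
\begin{equation}\label{witness}
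\text{for each }g\in G,\quad \|g\|_n\le f(n)\text{ for infinitely many }n.
\end{equation}
If $G$ is Menger-bounded, then such an $f$ is obtained by applying the definition to the basic neighborhoods $\{g\in G:\|g\|_n=0\}$. Define
\begin{equation}\label{BSgauge}
y_g(n)=\max\{m\le n:\|g\|_m\le f(n)\}.
\end{equation}
These functions are slow. The elements $g$ with $y_g(n)\ge l$ have only finitely many restrictions to $[0,l)$, so \eqref{BSgauge} is a gauge for every sequence of neighborhoods. By Lemma \ref{select}, if $\{y_g:g\in G\}$ is not wide, then $G$ is Scheepers-bounded.

Put $\lambda_g(n)=\lfloor\log_2\|g\|_n\rfloor$ if $\|g\|_n>0$, and $\lambda_g(n)=0$ otherwise. For an infinite $A\sbst\N$, let $G_A$ be the set of all $g\in G$ such that, for each $k\ge1$, the residue of $\lambda_g$ modulo $k$ is constant on a cofinite subset of $A$.

\begin{lem}\label{phase}
For each infinite $A\sbst\N$, the set $\{y_g:g\in G_A\}$ is not wide.
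\end{lem}

\begin{proof}
Write $A=\{a_0<a_1<\cdots\}$. Put $s(n)=0$ for $n\le a_0$, and $s(n)=a_t$ for $a_t<n\le a_{t+1}$. Suppose that $g_1,\dots,g_k\in G_A$ satisfy $\min_iy_{g_i}<^*s$. As $y_0(n)=n$ for all $n$, we may assume that all $g_i$ are nonzero. Evaluating at $a_{t+1}$, we have
$$\max_i\|g_i\|_{a_t}>f(a_{t+1})$$
for all large $t$.

Choose integers $e_i\ge1$ such that $e_i+\lambda_{g_i}(a)\equiv 3i\pmod{3k}$ for all large $a\in A$. For all large $a\in A$, the numbers $\|2^{e_i}g_i\|_a$ are positive, and any two of them differ by a factor greater than $4$. Since $\frac14+\frac1{16}+\dots=\frac13$, the element $w=\sum_i2^{e_i}g_i$ of $G$ satisfies
$$\|w\|_a\ge\tfrac23\max_i\|2^{e_i}g_i\|_a\ge\max_i\|g_i\|_a.$$
Thus, for large $t$ and $a_t\le n\le a_{t+1}$, we have $\|w\|_n\ge\|w\|_{a_t}>f(a_{t+1})\ge f(n)$. This contradicts \eqref{witness}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mini}]
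Let $G\le\Bgp$ be Menger-bounded, and suppose that $Y=\{y_g:g\in G\}$ is wide. Fix an ultrafilter $\cU$ with a base $\cB$ of size $\fu$. Under either hypothesis $\fu<\fd$, so $\cU$ is a P-point.

Let $e\in\N^\N$ be increasing, and let $g\in G$. For each $k$, the residue of $\lambda_g\circ e$ modulo $k$ is constant on a member of $\cU$. Some $B\in\cB$ is almost contained in all of these members. Hence
\begin{equation}\label{union}
Y=\bigcup_{B\in\cB}\{y_g:g\in G_{e[B]}\}.
\end{equation}
Under \NCF{}, this contradicts Lemma \ref{phase} and Corollary \ref{add}.

Assume that $\fu<\fs$. For each $B\in\cB$, choose a finite $E_B\sbst G$ with $\min\{y_g:g\in E_B\}<^*s_B$, and let $H=\bigcup_BE_B$. There are fewer than $\fs$ sets of the form $\{n:\lambda_g(n)\equiv r\pmod k\}$ with $g\in H$. Take an infinite set that is split by none of them, and let $e$ be its increasing enumeration. Then $H\sbst G_{e[B]}$ for all $B\in\cB$. By Lemmas \ref{phase} and \ref{narrow}(2b), each set in the union \eqref{union} is $\cU$-narrow. By Lemma \ref{narrow}(3) and (1), $Y$ is not wide, a contradiction.
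\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
The following assertions are equivalent.
\begin{enumerate}
\item \NCF{}.
\item The product of any two nearly balanced Menger-bounded groups is Scheepers-bounded.
\item The product of any two abelian Menger-bounded groups is Menger-bounded.
\item The product of any two Menger-bounded subgroups of $\Bgp$ is Menger-bounded.
\end{enumerate}
In particular, \NCF{} implies that every nearly balanced Menger-bounded group is Scheepers-bounded.
\end{thm}

In a general group, multiples are of no use for separating magnitudes: all elements may have order $2$. We use \NCF{} itself to separate them. Lemma \ref{types} finds infinitely many wide families whose values along a common set $A$ stay apart, and Lemma \ref{transversal} shows that one element from each of finitely many of these families is enough. We begin with an observation that needs no additional axiom.

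\begin{lem}\label{move}
Let $\cU$ be an ultrafilter, let $\pi\colon\N\to\N$ be a nondecreasing surjection, and let $P$ be the partition into the fibers of $\pi$. If $y$ is slow and $J(y,P)\in\cU$, then $(\pi\circ y)(\cU)\ne\pi(\cU)$.
\end{lem}

\begin{proof}
Put $J=J(y,P)$ and $\varphi=\pi\circ y$. Then $\varphi$ is nondecreasing and unbounded, and $\varphi(n)<\pi(n)$ for $n\in J$. Let $n_0=\min J$. Given $n_j$, put $c_j=\pi(n_j)$, and let $n_{j+1}$ be the least $n\in J$ with $\varphi(n)\ge c_j$. Both sequences $(n_j)$ and $(c_j)$ are strictly increasing. If $j\ge1$, $n\in J$, and $n_j\le n<n_{j+1}$, then
$$c_{j-1}\le\varphi(n)<c_j\le\pi(n)\le c_{j+1}.$$
Color the points of $[c_j,c_{j+1})$ by the residue of $j$ modulo $3$, and the points below $c_0$ arbitrarily. For all $n\in J$ with $n\ge n_1$, the points $\varphi(n)$ and $\pi(n)$ have different colors. So the color class that belongs to $\varphi(\cU)$ does not belong to $\pi(\cU)$.
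\end{proof}

In the next two proofs, $\cU$ is a fixed ultrafilter with a base $\cB$ of size less than $\fd$. By Fact \ref{facts}, it exists and is a P-point.

\begin{lem}[\NCF]\label{types}
Let $Y$ be wide. There are an infinite set $A\sbst\N$, wide sets $Y_1,Y_2,\ldots\sbst Y$, and pairwise disjoint sets $Z_1,Z_2,\ldots\sbst\N$ such that:
\begin{enumerate}
\item all elements of $\bigcup_iZ_i$ have the same parity;
\item if $y\in Y_i$, then $y(a)\in Z_i$ for all but finitely many $a\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $Z\sbst\N$, let $Y(Z)=\{y\in Y:Z\in y(\cU)\}$. Call $Z$ \emph{heavy} if $Y(Z)$ is wide. The set $\N$ is heavy, finite sets are not, and supersets of heavy sets are heavy. Since $Y(Z\cup Z')=Y(Z)\cup Y(Z')$, Corollary \ref{add} shows that if $Z\cup Z'$ is heavy, then so is $Z$ or $Z'$.

We claim that every heavy set has two disjoint heavy subsets. If a heavy set $Z$ does not, then
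$$\cV=\{C\sbst\N: Z\cap C\text{ is heavy}\}$$
is an ultrafilter. Take a nondecreasing surjection $\pi$ with $\pi(\cV)=\pi(\cU)$, and let $P$ be the partition into its fibers. For $B\in\cB$, the set $B'=\pi\inv[\pi[B]]$ is in $\cV$, and so $Y(Z\sm B')$ is not wide. By Corollary \ref{add}, the set
$$Y'=Y(Z)\sm\bigcup_{B\in\cB}Y(Z\sm B')$$
is wide. Let $y\in Y'$. For every $B\in\cB$ we have $B'\in y(\cU)$, that is, $\pi[B]\in(\pi\circ y)(\cU)$. The sets $\pi[B]$ form a base for $\pi(\cU)$, so $(\pi\circ y)(\cU)=\pi(\cU)$. By Lemma \ref{move}, $J(y,P)\notin\cU$. Thus $Y'$ is $\cU$-narrow, contradicting Lemma \ref{narrow}(1). The claim is proved.

Either the set of even numbers or the set of odd numbers is heavy. Applying the claim repeatedly, we find in it pairwise disjoint heavy sets $Z_1,Z_2,\dots$. For each $i$,
$$Y(Z_i)=\bigcup_{B\in\cB}\{y\in Y:y[B]\sbst Z_i\}.$$
By Corollary \ref{add}, there is $B_i\in\cB$ such that $Y_i=\{y\in Y:y[B_i]\sbst Z_i\}$ is wide. Let $A$ be an infinite set that is almost contained in every $B_i$.
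\end{proof}

\begin{lem}[\NCF]\label{transversal}
Let $Y_1,Y_2,\dots$ be wide, and let $s$ be slow. There are $k$ and $y_1\in Y_1,\dots,y_k\in Y_k$ such that $\min\{y_1,\dots,y_k\}<^*s$.
\end{lem}

\begin{proof}
Fix a partition $P$. By Lemma \ref{narrow}(1), for each $i$ there is $y_{P,i}\in Y_i$ with $J(y_{P,i},P)\in\cU$. Take $C\in\cU$ that is almost contained in all of these sets. Call an interval of $P$ \emph{marked} if it meets $C$ and does not contain $0$. Each $y_{P,i}$ clears all but finitely many marked intervals. Define
$$z_P(n)=\min\{n,a-1\},$$
where $[a,b)$ is the first marked interval with $b\ge n$. The function $z_P$ is slow and clears every marked interval, so $J(z_P,P)\in\cU$. Moreover, $y_{P,i}\le^*z_P$ for each $i$: for large $n$, and $[a,b)$ as above, $y_{P,i}(n)\le y_{P,i}(b)<a$.

The set of all functions $z_P$, as $P$ ranges over all partitions, is not $\cU$-narrow. By Lemma \ref{narrow}(2a), it is wide. Choose $P_1,\dots,P_k$ with $\min\{z_{P_1},\dots,z_{P_k}\}<^*s$, and let $y_i=y_{P_i,i}$.
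\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate, and the last assertion follows from (2) by taking one factor to be trivial.

\subsubsection*{$(1)\Rightarrow(2)$}
Let $G$ be nearly balanced and Menger-bounded, and consider a gauge as in Lemma \ref{gauge}. We first show that $\{y_g:g\in G\}$ is not wide.

Suppose that it is. Let $q(n)=\lfloor\sqrt n\rfloor$. The functions $q\circ y_g$ are slow, and $q\circ y_g\le y_g$, so they form a wide set too. Apply Lemma \ref{types} to this set, to obtain $A=\{a_0<a_1<\cdots\}$ and the sets $Y_i$ and $Z_i$. Define a slow function $s$ by $s(n)=0$ for $n\le a_0$, and
$$s(n)=\max\{q(a_t)-1,0\}\qquad(a_t<n\le a_{t+1}).$$
By Lemma \ref{transversal}, there are $g_1,\dots,g_k\in G$ with $q\circ y_{g_i}\in Y_i$ for each $i$, and $\min_i q\circ y_{g_i}<^*s$. Put
$$w=g_1g_2\cdots g_k.$$

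Let $t$ be large, and write $a=a_{t+1}$. Let $r$ be the least of the numbers $q(y_{g_j}(a))$, attained at $j=i$. As $t$ is large, we may assume that $r\ge k$ and $r<s(a)=q(a_t)-1$, and that $q(y_{g_j}(a))\in Z_j$ for all $j\le k$. These $k$ numbers are then distinct and of the same parity. Therefore
\begin{equation}\label{gap}
y_{g_i}(a)<(r+1)^2,\qquad a_t\ge(r+2)^2,\qquad y_{g_j}(a)\ge(r+2)^2\quad(j\ne i).
\end{equation}
Assume that $y_w(a)\ge a_t$. We have
$$g_i=g_{i-1}\inv\cdots g_1\inv\cdot w\cdot g_k\inv\cdots g_{i+1}\inv,$$
a product of $k$ factors. By \eqref{gap} and Lemma \ref{gauge}(b),
$$y_{g_i}(a)\ge(r+2)^2-k>(r+1)^2,$$
contrary to \eqref{gap}. Hence $y_w(a_{t+1})<a_t$ for all large $t$. For these $t$, and $a_t\le n\le a_{t+1}$, we obtain $y_w(n)<a_t\le n$. This contradicts Lemma \ref{gauge}(a).

Now let $G$ and $G'$ be nearly balanced and Menger-bounded, and let $U_m\times U_m'$, $m\in\N$, be basic neighborhoods in $G\times G'$. Take gauges $(y_g)$ and $(y'_{g'})$ as in Lemma \ref{gauge} for the sequences $(U_m)$ and $(U'_m)$. We have just shown that neither of them is wide. By Corollary \ref{add}, their union is not wide. Hence the functions $\min\{y_g,y'_{g'}\}$, $(g,g')\in G\times G'$, do not form a wide set. They are a gauge for $(U_m\times U'_m)$, and Lemma \ref{select} shows that $G\times G'$ is Scheepers-bounded.

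\subsubsection*{$(4)\Rightarrow(1)$}
This implication is known \cite{BNS,HTZ}; we include a proof for completeness. For an ultrafilter $\cU$, consider the group
$$H_\cU=\{g\in\Bgp:\text{for some }c,\ \{n:\|g\|_n\le cn\}\in\cU\}.$$
It satisfies \eqref{witness} with $f(n)=n^2$. Each function \eqref{BSgauge} equals the identity on a member of $\cU$, so these functions do not form a wide set. Thus $H_\cU$ is Scheepers-bounded.

Suppose that $\cU$ and $\cV$ are not nearly coherent, and that $H_\cU\times H_\cV$ is Menger-bounded. Then there is an increasing $f$ such that each $(g,h)\in H_\cU\times H_\cV$ satisfies $|g(n)|,|h(n)|\le f(n)$ for some $n$. Put $c_0=0$ and $c_{j+1}=f(c_j)+1$. Every interval $[n,f(n)]$ is contained in some $[c_j,c_{j+2})$. Let $\pi_0$ and $\pi_1$ be finite-to-one maps that are constant on the intervals $[c_j,c_{j+2})$ with $j$ even and with $j$ odd, respectively. Since $\pi_i(\cU)\ne\pi_i(\cV)$, there are $A\in\cU$ and $B\in\cV$ with $\pi_i[A]\cap\pi_i[B]=\emptyset$ for $i=0,1$. No interval $[n,f(n)]$ meets both $A$ and $B$.

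Let $g(n)=\min(A\sm[0,n))$ and $h(n)=\min(B\sm[0,n))$. Then $\|g\|_n\le n$ for $n\in A$, so $g\in H_\cU$. Similarly, $h\in H_\cV$. But $\max\{g(n),h(n)\}>f(n)$ for all $n$, a contradiction.
\end{proof}

\begin{cor}\label{sqprod}
It is consistent that all finite powers of Menger-bounded subgroups of $\Bgp$ are Menger-bounded, while the product of some two Menger-bounded subgroups of $\Bgp$ is not.
\end{cor}

\begin{proof}
A \emph{simple $P_\kappa$-point} is an ultrafilter generated, modulo finite sets, by a strictly almost decreasing sequence of length $\kappa$. Br\"auninger and Mildenberger \cite{BrM} proved the consistency of the existence of both a simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point. The first gives $\fu=\aleph_1$, and the second gives $\fs\ge\aleph_2$. These ultrafilters are not nearly coherent. Indeed, a common finite-to-one image would have a base of size $\aleph_1$, and also a member almost contained in all sets of that base. Apply Theorems \ref{mini} and \ref{main}.
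\end{proof}

\section{Polish groups}

For Polish groups, neither near balance nor an additional axiom is needed.

\begin{thm}\label{polish}
A Polish group is Menger-bounded if, and only if, it is locally compact.
\end{thm}

A locally compact Polish group is $\sigma$-compact, and hence Menger-bounded. For the converse, fix a Polish group $G$ that is not locally compact, and a base of symmetric open neighborhoods $U_n$ with $U_{n+1}^2\sbst U_n$. Call a set \emph{$n$-large} if it is not covered by finitely many left translates of $U_n$.

Polish groups are complete in the two-sided uniformity. A symmetric set that is $n$-large for no $n$ is totally bounded in this uniformity, and so has compact closure. Therefore, every neighborhood is $n$-large for all sufficiently large $n$.

We shall construct an element that escapes a given sequence of sets $F_mU_m$. The difficulty is to make its approximations converge on both sides, while leaving enough room for the next escape. The following lemma provides that room.

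\begin{lem}\label{twosides}
\mbox{}
\begin{enumerate}
\item If $W$ is symmetric and $n$-large, and $F\sbst G$ is finite, then there is $u\in W^2$ such that neither $u$ nor $u\inv$ is in $FU_{n+1}$.
\item If $V$ is $k$-large and $U_k\sbst V$, then for each $u\in G$, at least one of the sets $u\inv Vu$ and $uVu\inv$ is $k$-large.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N=2|F|+2$. Choose $u_1,\dots,u_N\in W$ with $u_i\inv u_j\notin U_n$ for $i\ne j$. For each $i$ and each $d\in F$, at most one $j$ satisfies $u_i\inv u_j\in dU_{n+1}$. So at most $N|F|<\binom N2$ ordered pairs $(i,j)$ satisfy $u_i\inv u_j\in FU_{n+1}$. There are $i\ne j$ such that neither $(i,j)$ nor $(j,i)$ is one of these pairs. Take $u=u_i\inv u_j$.

(2) Suppose that $uVu\inv\sbst FU_k$ and $u\inv Vu\sbst F'U_k$, where $F$ and $F'$ are finite. Then
$$V\sbst u\inv FVu=(u\inv Fu)(u\inv Vu)\sbst(u\inv Fu)F'U_k,$$
a contradiction.
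\end{proof}

\begin{lem}\label{step}
Let $F_0\sbst F_1\sbst\cdots$ be finite subsets of $G$. Let $x\in G$, let $W$ be an $n$-large symmetric neighborhood, and let $U$ be a neighborhood. There are $x'\in G$, $n'>n$, and an $n'$-large symmetric neighborhood $W'$ such that the set $O=x'(W')^4$ has the following properties:
\begin{enumerate}
\item the closure of $O$ is contained in $xW^4$;
\item $O$ is contained in a left translate of $U$, and in a right translate of $U$;
\item $O\cap F_mU_m=\emptyset$ whenever $n+4\le m<n'+4$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a symmetric neighborhood $V$ with $V^3\sbst W\cap x\inv Ux$, and $k\ge n+4$ such that $V$ is $k$-large and $U_k\sbst V$. By Lemma \ref{twosides}(1), there is $u\in W^2$ with $u,u\inv\notin x\inv F_kU_{n+1}$. By Lemma \ref{twosides}(2), after replacing $u$ by $u\inv$ if necessary, the symmetric neighborhood $S=u\inv Vu$ is $k$-large.

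We claim that the set
$$T=\{t\in S^2:xut\notin F_kU_{n+3}\}$$
is $k$-large. This is clear if $S\cap T$ is $k$-large. Otherwise, $S\sm T$ is $k$-large. It is covered by finitely many left translates of $U_{n+3}$, so some set $S_0=S\cap dU_{n+3}$ is $k$-large. For $t_0\in S_0$, the $k$-large set $t_0\inv S_0$ is contained in $S^2\cap U_{n+2}$. The latter set is contained in $T$, because $xu\notin F_kU_{n+1}$ and $U_{n+3}U_{n+2}\sbst U_{n+1}$. This proves the claim.

Choose a symmetric neighborhood $W'$ with $(W')^4\sbst S\cap U\cap U_{k+1}$, and $n'>k$ such that $W'$ is $n'$-large. By the claim, there is $t\in T$ such that
$$x'=xut\notin F_{n'+3}U_k.$$
We have $O\sbst xuS^3=xV^3u$. Hence $O\sbst xW^3$, which gives (1). Also, $O\sbst Uxu$ and $O\sbst x'U$, which gives (2).

If $O$ meets $F_mU_m$, then $x'\in F_mU_mU_{k+1}$. For $n+4\le m\le k$, this set is contained in $F_kU_{n+3}$, contradicting $t\in T$. For $k<m\le n'+3$, it is contained in $F_{n'+3}U_k$, contradicting the choice of $t$. This proves (3).
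\end{proof}

\begin{proof}[Proof of Theorem \ref{polish}]
Suppose that $G$ is Menger-bounded. There are finite sets $F_0\sbst F_1\sbst\cdots$ such that each element of $G$ lies in $F_mU_m$ for infinitely many $m$. Let $x_0$ be the unit, let $W_0=U_0$, and choose $n_0$ such that $W_0$ is $n_0$-large. Given $(x_i,W_i,n_i)$, apply Lemma \ref{step} with $U=U_i$ to obtain $(x_{i+1},W_{i+1},n_{i+1})$.

By (1) and (2) of that lemma, the sequence $(x_i)$ is Cauchy in the two-sided uniformity, and its limit $g$ belongs to all sets $x_iW_i^4$. By (3), $g\notin F_mU_m$ for all $m\ge n_0+4$. This contradicts the choice of the sets $F_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} L. Babinkostova, Lj. D. R. Ko\v{c}inac, and M. Scheepers, \emph{Combinatorics of open covers (XI): Menger- and Rothberger-bounded groups}, Topology Appl. \textbf{154} (2007), 1269--1280.

\bibitem{BNS} T. Banakh, P. Nickolas, and M. Sanchis, \emph{Filter games and pathological subgroups of a countable product of lines}, J. Aust. Math. Soc. \textbf{81} (2006), 321--350.

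\bibitem{BRZ} T. Banakh, D. Repov\v{s}, and L. Zdomskyy, \emph{$o$-Boundedness of free topological groups}, Topology Appl. \textbf{157} (2010), 466--481; arXiv:0904.1389.

\bibitem{BZ} T. Banakh and L. Zdomskyy, \emph{Selection principles and infinite games on multicovered spaces}, in: Selection Principles and Covering Properties in Topology (Lj. D. R. Ko\v{c}inac, ed.), Quaderni di Matematica \textbf{18}, 2006.

\bibitem{Blass} A. Blass, \emph{Near coherence of filters, I: Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

\bibitem{HBK} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010, 395--489.

\bibitem{BM} A. Blass and H. Mildenberger, \emph{On the cofinality of ultrapowers}, J. Symbolic Logic \textbf{64} (1999), 727--736.

\bibitem{BS} A. Blass and S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

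\bibitem{BrM} C. Br\"auninger and H. Mildenberger, \emph{A simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point}, J. Eur. Math. Soc. \textbf{25} (2023), 4971--4996.

\bibitem{HTZ} J. He, B. Tsaban, and S. Zhang, \emph{Menger-bounded groups and axioms about filters}, Topology Appl. \textbf{309} (2022).

\bibitem{Ket} J. Ketonen, \emph{On the existence of P-points in the Stone--\v{C}ech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.

\bibitem{KSZ} M. K{\l}ad\'z-Duda, P. Szewczak, and L. Zdomskyy, \emph{Productively Scheepers spaces and their relatives}, arXiv:2602.16046.

\bibitem{MST} M. Machura, S. Shelah, and B. Tsaban, \emph{Squares of Menger-bounded groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1751--1764.

\bibitem{Mil} H. Mildenberger, \emph{Cardinal characteristics for Menger-bounded subgroups}, Topology Appl. \textbf{156} (2008), 130--137.

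\bibitem{MS} H. Mildenberger and S. Shelah, \emph{The near coherence of filters principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2305--2317.

\bibitem{Ros} C. Rosendal, \emph{Global and local boundedness of Polish groups}, Indiana Univ. Math. J. \textbf{62} (2013), 1621--1678; numbering as in arXiv:1203.6047.

\bibitem{Tka} M. Tkachenko, \emph{Introduction to topological groups}, Topology Appl. \textbf{86} (1998), 179--231.

\end{thebibliography}

\end{document}
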